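\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\Bu}{\mathbf u}
\newcommand{\Bz}{\mathbf z}
\newcommand{\Mah}{\mathsf M}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Id}{\mathrm{Id}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A complete asymptotic formula for monic abelian cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

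\begin{abstract}
We prove that the number of monic irreducible cubic polynomials with cyclic Galois group and integer coefficients in $[-X,X]$ is $XP(\log X)+O(X^{1-\delta})$, where $\delta>0$ and $P$ is a polynomial of degree three. We compute the two leading coefficients of $P$, and obtain the same result for the Mahler measure. In particular, the upper bound $O(X(\log X)^2)$ stated in the literature needs one more logarithm.
\end{abstract}

\maketitle

\section{Introduction}

The box height of $f(x)=x^n+a_1x^{n-1}+\cdots+a_n$ is $H(f)=\max\{1,|a_1|,\dots,|a_n|\}$. By Hilbert's irreducibility theorem, almost all $f\in\bZ[x]$ with $H(f)\le X$ have Galois group $S_n$. Van der Waerden's conjecture that there are $O(X^{n-1})$ exceptions was proved by Chow and Dietmann \cite{CD} for $n=3,4$ and by Bhargava \cite{Bha} in general. Much less is known about the number $\N_G^{(n)}(X)$ of such $f$ with a given transitive Galois group $G\ne S_n$.

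The first case is that of the \emph{abelian cubics}, where $n=3$ and $G=C_3$. In this paper we find all the terms of $\N_{C_3}^{(3)}(X)$ of size $X^{1+o(1)}$, and we save a power of $X$ in the error. Let $\omega=e^{2\pi i/3}$, and define $\alpha,\beta$ by the Laurent expansion
\begin{equation}\label{ab}
\frac{3\sqrt3}{\pi}\,\zeta_{\bQ(\omega)}(s)\Bigg(\Big(1+\frac2{9^s}\Big)\prod_{p\equiv1\,(3)}\Big(1+\frac2{p^s}\Big)-1\Bigg)=\frac{\alpha}{(s-1)^2}+\frac{\beta}{s-1}+O(1).
\end{equation}
Thus $\alpha=\frac{11\sqrt3}{18\pi}\prod_{p\equiv1\,(3)}\big(1-\frac2{p(p+1)}\big)$ is twice the constant in Cohn's count of cyclic cubic fields \cite{Cohn}.

\begin{theorem}\label{mt}
There are real numbers $p_0,p_1$ and $\delta>0$ such that, for $X\ge2$,
\[\N_{C_3}^{(3)}(X)=X\Big(\frac{22\alpha}{27}(\log X)^3+\frac{32\alpha+6\beta}{9}(\log X)^2+p_1\log X+p_0\Big)+O(X^{1-\delta}).\]
\end{theorem}

Chow and Dietmann \cite{CD} obtained the bound $O_\ep(X^{3/2+\ep})$. The closest earlier work is that of Xiao \cite{Xiao}, who found the correct exponent of $X$. His Theorem 1.1 states that $2X\le\N_{C_3}^{(3)}(X)\ll X(\log X)^2$. The power of the logarithm here is too small, as can be seen without most of our argument. A single cyclic cubic field of conductor $\mathfrak f$ contributes $(4/(3\mathfrak f)+o(1))X(\log X)^2$ polynomials (see Section \ref{smallf}, and compare \cite{Wid}), and the sum of $1/\mathfrak f$ over all such fields diverges. In Section 4.1 of the arXiv version of \cite{Xiao}, a bound $O(X)$ is summed over three dyadic parameters, which produces three logarithms. For polynomials of trace one ordered by root height, Bhattacharya and O'Desky \cite{BO} proved an asymptotic formula with a power saving. The difficulty of the box height is that the roots may have very different sizes.

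Our proof also applies to the Mahler measure $\Mah(f)$, and hence counts the algebraic integers of bounded Weil height which generate cyclic cubic fields.

\begin{theorem}\label{mahler}
The number of monic abelian cubics $f\in\bZ[x]$ with $\Mah(f)\le X$ satisfies the formula of Theorem \ref{mt}, possibly with other values of $p_0,p_1$.
\end{theorem}

As in \cite{CD,Xiao}, we begin with a parametrization by Eisenstein integers. The cube of the Lagrange resolvent is essentially $\gamma^2\bar\gamma w^3$, where $\gamma$ determines the field. There are then two obstacles to an error term smaller than $X$. First, each pencil such as $x^3-ax^2-(a+3)x-1$ contains $\asymp X$ abelian cubics. These pencils, which correspond to small $w$, have to be counted separately when computing $p_1$ and $p_0$.

The second obstacle is more serious. For cubics with one large root and two bounded roots we must count pairs with $|\gamma|\asymp|w|\asymp X^{1/2}$ and $\arg(\gamma w^3)\ll1/X$, and we must control $|\gamma w|$ modulo one. On average each $w$ has only boundedly many partners $\gamma$. Poisson summation leads to rational points of height $U=X^{1/2}$ within $U^{-2}$ of a surface, which is just outside the range of Huang's asymptotic formula \cite{Huang}. We bound the number of these points from below by means of Lin's effective equidistribution theorem for $\SO(2,2)$, from the preprint \cite{Lin}, and we obtain the matching upper bound from a positivity argument. Lin's theorem, quoted as Theorem \ref{lin}, is the deepest input. Since its exponents are not explicit, neither is our $\delta$. The coefficients $p_0,p_1$ are obtained as limits, and we do not give closed forms for them.

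Section \ref{para} contains the parametrization and a volume computation. In Section \ref{ruled} we solve the lattice point problem just described. Theorem \ref{mt} is proved in Section \ref{box} and Theorem \ref{mahler} in Section \ref{mah}.

Throughout, $\OO=\bZ[\omega]$ and $e(y)=e^{2\pi iy}$. The letters $c$ and $C$ denote small and large positive absolute constants, which may change from one occurrence to the next. Implied constants may depend on $\ep>0$.

\section{Parametrizing the roots of abelian cubics}\label{para}

Write $x\in\bR^3$ in the form
\begin{equation}\label{roots}
x_j=t+2\re(\omega^{j-1}\rho),\qquad t\in\bR,\ \rho\in\bC.
\end{equation}
Then $dx=6\sqrt3\,dt\,d\rho$ and $|\im\rho^3|\asymp\prod_{i<j}|x_i-x_j|$. Put $I(x)=9|\rho|^2=\frac12\sum_{i<j}(x_i-x_j)^2$. The height and Mahler measure of the monic cubic with roots $x_j$ satisfy
\[H(x)\asymp\Mah(x)=\prod_j\max(1,|x_j|).\]

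For $\gamma\in\OO$ with $\gamma\equiv1\pmod{\sqrt{-3}}$, put $\kappa=3$ if $\gamma\equiv1\pmod3$ and $\kappa=1$ otherwise, and let $\mathfrak f_\gamma=9|\gamma|^2/\kappa^2$. A \emph{point} is a quadruple $(\gamma,w,\rho,t)$ with $\gamma$ as above, $0\ne w\in\OO$, and
\begin{equation}\label{point}
(\kappa\rho)^3=\gamma^2\bar\gamma w^3,\qquad t+\frac2\kappa\re w\in\bZ.
\end{equation}
Its \emph{position} is the vector (\ref{roots}), and it is \emph{degenerate} if $\gamma w^3\in\bR$. Note that $I=\mathfrak f_\gamma|w|^2$, and that $\rho\mapsto\omega\rho$ permutes the $x_j$ cyclically without changing $\gamma$ or $w$.

\begin{proposition}\label{param}
The ordered triples of roots of monic abelian cubics are the positions of the points with $\gamma\ne1$ and $|\gamma|^2$ squarefree, and each triple arises from exactly three such points. For fixed $\gamma$ these triples, together with $\bZ(1,1,1)$, form a lattice of covolume $\mathfrak f_\gamma$, namely the ring of integers of a cyclic cubic field of conductor $\mathfrak f_\gamma$.
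\end{proposition}

\begin{proof}
This is the classical theory of Gaussian periods. A triple has the form $(y,\sigma y,\sigma^2y)$, where $y\notin\bZ$ is an integer of a cyclic cubic field $K\subset\bR$ and $\sigma$ generates the Galois group. The pairs $(K,\sigma)$ correspond to the primitive cubic Dirichlet characters. The two characters modulo a prime $p\equiv1\pmod 3$ have Gauss sums whose cubes are $-\varpi^2\bar\varpi$, for the two primes $\varpi\equiv1\pmod3$ above $p$ \cite[Chapter 9]{IR}. For the two characters modulo $9$ the cubes are $27\omega^{\pm1}$. Hence the characters correspond bijectively to the $\gamma$ of the statement. The conductor is $\mathfrak f_\gamma$, and the Gauss sum is $\pm3g/\kappa$ with $g^3=\gamma^2\bar\gamma$.

Up to sign and an integer translation, the conjugates of the Gaussian period are given by (\ref{roots}) with $\rho=g/\kappa$ and $t=-2/\kappa$. So the periods and $1$ span the lattice defined by $\rho=gw/\kappa$, $t\in\bZ-\frac2\kappa\re w$, $w\in\OO$. Its covolume is $\mathfrak f_\gamma=\sqrt{\operatorname{disc}K}$, so it is the whole ring of integers. Finally, the triple determines $\gamma,\rho,t$ and $w^3$, and (\ref{point}) is unchanged by $w\mapsto\omega w$.
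\end{proof}

We detect the squarefree condition by
\begin{equation}\label{sieve}
\mu^2(|\gamma|^2)=\sum_{d\mid\gamma,\ d\equiv1\,(3)}b(d).
\end{equation}
Here $b$ is multiplicative, with generating polynomial $1-y$ at an inert prime and $(1+y+y')(1-y)(1-y')$ at a pair of split primes. Thus $|b|\le1$, and $b$ is supported on elements of squarefull norm. There are $O(E^{1+\ep})$ elements $d\in\OO$ of squarefull norm with $|d|\le E$.

\begin{lemma}\label{volume}
There is a polynomial $P_0(y)=\frac{44}9\alpha y^3+(\frac{64}3\alpha+4\beta)y^2+\cdots$ such that
\[\int_{H(x)\le X}(\alpha\log I+\beta)\,dx=XP_0(\log X)+O(X^{1-c}).\]
\end{lemma}

\begin{proof}
By Cluckers and Miller \cite{CM}, the algebra generated by the globally subanalytic functions and the logarithms of the positive ones is stable under integration with parameters. For large $X$, our integral is therefore a polynomial in $\log X$ whose coefficients are convergent Puiseux series in $1/X$. So it suffices to evaluate it up to $O(X\log X)$.

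Suppose that $|x_1|\ge|x_2|\ge|x_3|$. On a box $1+|x_j|\asymp A_j$ the integral of $|\log I-2\log\max(1,|x_1|)|$ is $O(A_2^2A_3)$. The sum of this over dyadic boxes with $A_1A_2A_3\ll X$ is $O(X\log X)$. Next, $H/\Mah=1+O((1+|x_2|)^{-1})$. Given $x_2,x_3$, the $x_1$ for which exactly one of $H,\Mah$ is at most $X$ thus form a set of measure $O(X(1+|x_2|)^{-2}(1+|x_3|)^{-1})$. So replacing $H$ by $\Mah$ changes the region by a set of volume $O(X)$. Finally $\{\Mah\le X\}$ has volume $4X(\log X)^2+O(X\log X)$, and logarithmic coordinates give
\[\int_{\Mah\le X}2\log\max(1,|x_1|,|x_2|,|x_3|)\,dx=16\int_0^{\log X}\Big(\frac{11}{36}y^3+\frac94y^2+3y\Big)e^y\,dy.\qedhere\]
\end{proof}

\section{Counting lattice points near a ruled surface}\label{ruled}

The lattices $\Lambda_1,\Lambda_2,\Lambda'$ in this section have the form $\zeta\OO$ with $|\zeta|\asymp1$, and all estimates are uniform in $\zeta$. Duality is with respect to $\langle z,z'\rangle=\re(z\bar z')$, and $|\Lambda|$ is the covolume. The \emph{content} of a nonzero $u\in\Lambda$ is the largest integer $k$ with $u/k\in\Lambda$. We call $u$ \emph{ordinary} if its content is at most $|u|^{1/2}$. Only $O(U^{3/2})$ vectors with $|u|\asymp U$ are not ordinary. We often use the following standard fact:
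\begin{equation}\label{convex}
\text{a convex set of area $S$ containing $0$ has $O(1+S)$ primitive vectors.}
\end{equation}

\begin{proposition}\label{key}
Let $\Lambda_1,\Lambda_2$ be rotations of $\OO$, and let $\chi$ be a function on $\Lambda_1/3\Lambda_1\times\Lambda_2/3\Lambda_2$ with $|\chi|\le1$ and mean $\chi_0$. Let $W$ be a smooth function on $\bR^3$ supported in a fixed compact subset of $(0,\infty)^2\times[-1,1]$. For $U,V\ge1$ put $Y=\min(U,V)$ and
\[W^\sharp(u,v)=W\big(|u|/U,\,|v|/V,\,UV\arg(uv^3)\big).\]
If $a$ is real, and $a=0$ or $Y^{-1/4}\le|a|\le Y^{1/4}$, then
\[\E:=\sum_{\substack{u\in\Lambda_1,\ v\in\Lambda_2\\ \text{ordinary}}}\chi(u,v)W^\sharp(u,v)e(a|u||v|)-\mathbf 1_{a=0}\frac{\chi_0}{|\Lambda_1||\Lambda_2|}\iint W^\sharp\ll\|W\|\,UV\,Y^{-c}.\]
Here $\|W\|$ is the $C^k$-norm for a suitable absolute $k\geq 10$.
\end{proposition}

After exchanging the names of the variables if necessary, we assume that $U\le V$, and we may assume that $U$ is large. The angle is then $\angle(u,v)=\arg(u^{-q}v^p)$ with $(p,q)=(3,-1)$ or $(1,-3)$, and everything below holds in both cases. From now on $u$ comes with one of the $p$ choices of $\theta\in\bR/2\pi\bZ$ such that $u=|u|e^{ip\theta}$, and sums over $u$ include a sum over these choices. We write $ve^{-iq\theta}=v_1+iv_2$, so that $\angle(u,v)\equiv p\arg(v_1+iv_2)$. For $\xi$ in a lattice $\Lambda'$ we define real numbers $r,s,n$ by
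\begin{equation}\label{rsn}
r=|u|/U,\qquad \xi e^{-iq\theta}=|u|\big(a+n/U^2+is\big).
\end{equation}
We always keep $r$ in a fixed compact subset of $(0,\infty)$. The equation $n=0$ defines the cone over a ruled surface.

\subsection{Local coordinates}
In this subsection and in Lemma \ref{thin} we assume only that $a=0$ or $U^{-1}\le|a|\le U^{1/2}$. Let $2\le L\le U^{1/10}$ and $\ell=L^2/U^2$. Define linear maps $\bC\to\bR^2$ and a matrix $M$ by
\[S_\theta u=\begin{pmatrix}\ell^{1/2}\re(ue^{-ip\theta})\\ \ell^{-1/2}\im(ue^{-ip\theta})/p\end{pmatrix},\quad S'_\theta\xi=\begin{pmatrix}\ell^{1/2}\im(\xi e^{-iq\theta})\\ -\ell^{-1/2}\re(\xi e^{-iq\theta})/q\end{pmatrix},\quad M=\begin{pmatrix}0&0\\ \frac a{q\ell}&0\end{pmatrix}.\]
Fix $\theta_0$, and attach to $(u,\xi)$ the vector $y=(S_{\theta_0}u,\ S'_{\theta_0}\xi+MS_{\theta_0}u)\in\bR^4$. Suppose that $\theta=\theta_0+\ell\varphi$ with $\varphi\ll1$, and that $s,n\ll L$. Taylor expansion gives
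\[y=Lr\Big(1,\ \varphi,\ s,\ s\varphi-\frac n{qL^2}\Big)+O\big(L(|a|+L)\ell\big).\]
With $Q(y)=y_2y_3-y_1y_4$ it follows that
\begin{equation}\label{local}
\Big(\frac{y_1}L,\ \frac{y_2}{y_1},\ \frac{y_3}{y_1},\ \frac{qL^2Q(y)}{y_1^2}\Big)=(r,\varphi,s,n)+O(U^{-1}).
\end{equation}
This also holds if the size restrictions are imposed on the left side instead, because for fixed $u$ the last two entries on the left are affine functions of $(s,n)$.

Call $\theta$ \emph{$K$-cuspidal} if $S_\theta\Lambda_1$ or $S'_\theta\Lambda'$ has a nonzero vector of length at most $1/K$. Such a vector comes from a $u$ (or $\xi$) of length $O(\ell^{-1/2}/K)$, and each $u$ confines $\theta$ to a set of measure $O(\ell^{1/2}/(K|u|))$. So the $K$-cuspidal angles have measure $O(K^{-2})$.

If $\theta_0$ is not $K$-cuspidal, then by choosing reduced bases we can write the vectors $y$ as
\begin{equation}\label{basis}
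y=g\begin{pmatrix}\Bu\\ \Bz\end{pmatrix},\quad \Bu,\Bz\in\bZ^2,\qquad g=\begin{pmatrix}g_1&0\\ g_3&g_2\end{pmatrix},\quad \|g_1^{\pm1}\|,\|g_2^{\pm1}\|,\|g_3\|\ll K.
\end{equation}
Here $g_1,g_2$ are bases of $S_{\theta_0}\Lambda_1,S'_{\theta_0}\Lambda'$, we have $0<\det g\asymp1$, and the norm of a matrix is its largest entry in absolute value.

Let $N$ range over the $\bR$-linear maps with $N\Lambda_1\subset\Lambda'$, and put $N_\theta=S'_\theta NS_\theta^{-1}$. Call $\theta$ \emph{$(K,\Delta)$-exceptional} if
\[\|N_\theta+kM-\sigma\Id\|\le\Delta\]
for some $N$, $k\in\bZ$ and $\sigma\in\bR$ with $|k|,|\sigma|\le K$ and $(N,ka)\ne(0,0)$.

We record one source of exceptional angles. We have
\[Q\circ g=\det(g_2)\,\Bz\wedge g_2^{-1}g_1\Bu+g_3\Bu\wedge g_1\Bu.\]
Suppose that $\|g\|\le R$ and that $Q\circ g$ is within a small distance $\Delta$ of a real multiple of an integral form with coefficients at most $R$. Then $g_2^{-1}g_1=\sigma^{-1}N+O(\Delta)$ for an integer matrix $N$. Since $\|g_2^{-1}g_1\|\gg1$, we have $N\neq0$ and $\sigma\ll R$. As $N_{\theta_0}=g_2Ng_1^{-1}$, we conclude that
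\begin{equation}\label{obs}
\theta_0\text{ is }(O(R),O(R^3\Delta))\text{-exceptional.}
\end{equation}

The next lemma is a form of the linearization method of Dani and Margulis \cite{DM}, arranged in the manner of the transference principle of Beresnevich and Velani \cite{BV}.

\begin{lemma}\label{avoid}
For $K\ge1\ge\Delta>0$, the $(K,\Delta)$-exceptional angles have measure $O(K^4\Delta^c)$.
\end{lemma}

\begin{proof}
We may assume that $K\Delta$ is small. The entries of $N_\theta$ are trigonometric polynomials of degree at most $4$. If $Nz=\zeta z+\zeta'\bar z$, then the lower left entry of $N_\theta+kM$ is
\[\frac1{q\ell}\Big(ka-\re\big(\zeta e^{i(p-q)\theta}+\zeta'e^{-i(p+q)\theta}\big)\Big).\]
The frequencies $0,|p-q|,|p+q|$ are distinct. So if $(N,ka)\ne(0,0)$, the maximum modulus of this entry is $\gg(U\ell)^{-1}$, and in particular exceeds $1$.

Let $\|\cdot\|_*$ be a norm, $B$ a matrix, and $\mathcal A$ a set of maps $N$ with $\max_\theta\|N_\theta-B\|_*\ge1$. Let $\Omega$ be the set of $\theta$ with $\|N_\theta\|_*<2$ for some $N\ne0$. We claim that
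\begin{equation}\label{transfer}
\operatorname{meas}\{\theta:\|N_\theta-B\|_*\le\epsilon\text{ for some }N\in\mathcal A\}\ll\epsilon^{1/8}+\operatorname{meas}\Omega.
\end{equation}
Consider the components $J$ of the sets $\{\|N_\theta-B\|_*<1\}$ with $N\in\mathcal A$. The norm equals $1$ at the ends of $J$. By the Remez inequality, it is at most $\epsilon$ on only a proportion $O(\epsilon^{1/8})$ of $J$. The sets $J\setminus\Omega$ are pairwise disjoint, so the arcs with at most half of their length in $\Omega$ have total length at most $4\pi$. By the Vitali covering lemma, the union of the other arcs has measure $O(\operatorname{meas}\Omega)$. This proves (\ref{transfer}).

Suppose first that $ka=0$. The number $\det N_\theta=\sigma^2+O(K\Delta)$ is an integer multiple of $|\Lambda'|/(3|\Lambda_1|)$. So $\sigma$ is within $O((K\Delta)^{1/2})$ of one of $O(K^2)$ fixed numbers $\sigma_0$. Apply (\ref{transfer}) with $B=\sigma_0\Id$, $\|\cdot\|_*=(K\Delta)^{-1/4}\|\cdot\|$ and $\epsilon\asymp(K\Delta)^{1/4}$. If $\theta$ is not $K_1$-cuspidal then $\|N_\theta\|\gg K_1^{-2}$ for all $N\ne0$, so $\operatorname{meas}\Omega\ll(K\Delta)^{1/4}$. This case therefore contributes $O(K^3\Delta^{1/32})$.

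For each $k$ with $ka\ne0$, take $B=-kM$, $\epsilon=\Delta^{1/200}$ and
\[\|T\|_*=\epsilon\max\Big(\frac{\|T-\frac12(\tr T)\Id\|}{2\Delta},\ \frac{|\tr T|}{4K}\Big).\]
The first case gives $\operatorname{meas}\Omega\ll(K/\epsilon)^3(\Delta/\epsilon)^{1/32}\ll K^3\Delta^c$. Now sum (\ref{transfer}) over $k$.
\end{proof}

\subsection{Upper bounds}
The following argument uses auxiliary forms, as in the determinant method \cite{BP}. When $a=0$ it is close to Huxley's treatment of rational points near a curve \cite{Hux}.

\begin{lemma}\label{thin}
Let $Z\ge1$ and $\Delta>0$. The number of primitive $u\in\Lambda_1$ with $|u|\asymp U$ for which some nonzero $\xi\in\Lambda'$ has $|s|\le Z$ and $|n|\le\Delta$ is $O(ZU^2(\Delta+U^{-1})^c)$.
\end{lemma}

\begin{proof}
We may assume that $\Delta\ge U^{-1}$. Put $L=\Delta^{-\eta}$ with $\eta$ a small constant. We prove the bound $O(ZU^2L^{-1/5})$, so we may also assume that $L$ is large and $Z\le L$. Let $\theta_0$ be neither $L^{1/10}$-cuspidal nor $(L^{C_0},L^{C_0}\Delta)$-exceptional, where $C_0$ is a large constant chosen before $\eta$. By Lemma \ref{avoid} this excludes a set of measure $O(L^{-1/5})$. We claim that at most $L^{3/2}$ of our vectors $u$ have $|\theta-\theta_0|\le\ell$. For any $\theta_0$ the number is $O(L^2)$ by (\ref{convex}), so the lemma follows from the claim by integrating over $\theta_0$.

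Suppose the claim fails, and choose one $\xi$ for each $u$. In the coordinates (\ref{basis}) we obtain more than $L^{3/2}$ integer vectors $(\Bu,\Bz)$ with distinct primitive $\Bu\ll L^{11/10}$ and with $\Bz\ll L^C$. At all of them $Q\circ g\ll\Delta$, by (\ref{local}). Let $\mathcal V$ be the space of forms
\[\Bz\wedge B\Bu+(\text{a quadratic form in }\Bu)\]
which vanish at all these vectors. It is cut out by at most seven independent linear equations with integer coefficients $O(L^C)$. By Cramer's rule, $\mathcal V$ has an integral basis of size $O(L^C)$, and $Q\circ g$ is within $O(L^C\Delta)$ of $\mathcal V$. Hence $\det B$ does not vanish identically on $\mathcal V$, and $\dim\mathcal V\ge2$ by (\ref{obs}). No nonzero element of $\mathcal V$ has $B=0$, since there are many non-proportional $\Bu$.

So $\mathcal V$ contains two integral forms of size $O(L^C)$ whose matrices $B_1,B_2$ are not proportional, with $B_1$ invertible. The quadratic form $G(\Bu)=B_1\Bu\wedge B_2\Bu$ is then nonzero. For all but at most four of our vectors, solving the two equations expresses each coordinate of $\Bz$ as a fixed cubic form in $\Bu$ divided by $G(\Bu)$.

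Suppose one of these quotients is not a polynomial. Write it as $G_1/G_2$ with coprime integral forms of size $O(L^C)$ and $\deg G_2\geq1$. As $\Bu$ is primitive and $\Bz$ is integral, $G_2(\Bu)$ divides the resultant of $G_1$ and $G_2$. This leaves $O(L^\ep)$ values for $G_2(\Bu)$, and so only $O(L^{11/10+\ep})$ vectors $\Bu$, a contradiction.

Both quotients are therefore linear. Thus $k\xi=Nu$ for all but four of our pairs, with a fixed $N$ and $1\le k\ll L^C$. Moreover $N\ne0$ and $T=N_{\theta_0}+kM\ll L^C$. With $y'=(y_1,y_2)$ we have $Ty'\wedge y'=kQ(y)\ll L^C\Delta$. Using three non-proportional $\Bu$ we find that $T$ is within $O(L^C\Delta)$ of a scalar matrix. This contradicts the choice of $\theta_0$.
\end{proof}

\begin{lemma}\label{pairs}
Let $U,V,Z,J\ge1$ and $\Delta>0$, with no assumption on the order of $U$ and $V$.
\begin{enumerate}
\item The number of primitive $u\in\Lambda_1$, $v\in\Lambda_2$ with $|u|\asymp U$, $|v|\asymp V$ and $|\sin\angle(u,v)|\le\Delta/(UV)$ is $O\big(UV(\Delta+\Delta^c+(UV)^{-c})\big)$.
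\item Consider the pairs with $u$ ordinary, $|u|\asymp U$, $0<|v|\le V$ and $|v_2|\le Z/U$. The number of them whose contents have product at least $J$ is $O\big(ZUV(J^{-c}+U^{-c})\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we may assume by symmetry that $U\le V$. For a suitable $\theta$ we have $v_2\ll\Delta/U$, so each $u$ has $O(1+\Delta V/U)$ partners by (\ref{convex}). By Lemma \ref{thin} with $a=0$ and $\xi=iv$, the number of $u$ having a partner is $\ll\min(U^2,UV(\Delta+U^{-1})^c)$. This gives (1).

For (2), let the contents be $j,k$ and let $|v|\asymp V'$. By (1) the number of such pairs is
\[\ll\frac{UV'}{jk}\Big(\frac Z{(jk)^c}+\Big(\frac{jk}{UV'}\Big)^c\Big).\]
Sum over $j\ll U^{1/2}$ and $k\ll V'$ with $jk\ge J$, and then over dyadic $V'\ll V$.
\end{proof}

Fix classes $u_0+3\Lambda_1$ and $\xi_0+3\Lambda'$, and define two measures by
\[\nu(f)=\frac1{U^2}\sum_{\substack{u\equiv u_0\\ \text{ordinary}}}\ \sum_{\substack{\xi\equiv\xi_0\\ \xi\ne0}}f(r,s,n),\qquad\lambda(f)=\frac{2\pi p}{81|\Lambda_1||\Lambda'|}\int f\,r^3\,dr\,ds\,dn.\]
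Thus $\lambda$ arises from $\nu$ by replacing the sums by integrals. For the rest of the section we assume at least that
\begin{equation}\label{arange}
a=0\quad\text{or}\quad U^{-1/3}\le|a|\le U^{1/3}.
\end{equation}

\begin{lemma}\label{nu}
For $Z\ge1\ge\Delta>0$ we have
\[\nu\{|s|,|n|\le Z\}\ll Z^2,\qquad\nu\{|s|\le Z,\ |n|\le\Delta\}\ll Z^C(\Delta+U^{-1})^c.\]
\end{lemma}

\begin{proof}
For each $u$ that occurs fix one partner $\xi'$. Any other partner $\xi$ gives a nonzero $v=i(\xi-\xi')\in i\Lambda'$ with $|v|\ll ZU$ and $v_2\ll Z/U$. The first bound now follows from Lemma \ref{pairs}(2).

For the second, let $J\le U^{1/10}$. Discard the $u$ of content at least $J$, and the pairs $(u,v)$ whose contents have product at least $J$. This removes mass $O(Z^2J^{-c})$. By (\ref{convex}) each remaining $u$ has $O(JZ^2)$ partners. If $u$ has content $j<J$, we apply Lemma \ref{thin} to $u/j$, with $U/j,ja,jZ$ in place of $U,a,Z$. The remaining mass is thus $O((JZ)^C(\Delta+U^{-1})^c)$. Take $J$ to be a small power of $(\Delta+U^{-1})^{-1}$.
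\end{proof}

\subsection{Poisson summation}
From now on $\Lambda'=\frac13\Lambda_2^*$. By linearity we may assume that $\chi(u,v)=\mathbf 1_{u\equiv u_0}\,e(-\langle v,\xi_0\rangle)$ with $\xi_0\in\Lambda'$. Put $W_1(r,y_1,y_2)=W(r,y_1,py_2/y_1)$. We drop the condition that $v$ be ordinary, and we replace $W^\sharp e(a|u||v|)$ by $W_1(r,v_1/V,Uv_2)e(a|u|v_1)$. The latter changes each term by $O(\|W\|(1+|a|)/(UV))$. By Lemma \ref{pairs}(2), the two steps cost $O(\|W\|U^{1-c}V)$.

By Poisson summation the sum over $v$ is now
\[\frac V{U|\Lambda_2|}\sum_{\xi\equiv\xi_0}f(r,s,n),\qquad f(r,s,n)=\widehat W_1(r,\,rnV/U,\,rs),\]
where the Fourier transform is taken in the last two variables. We have
\begin{equation}\label{decay}
f\ll\|W\|(1+|s|+|n|V/U)^{-10},\qquad\lambda(f)=0,
\end{equation}
the second because $W_1(r,0,0)=0$. The term $\xi=0$ occurs exactly when $\chi_0\ne0$. If $a=0$, its sum over $u$ is the main term in $\E$, up to $O(\|W\|U^{1/2}V)$. If $a\ne0$, it has $|n|\ge U$ and is absorbed by the error. Hence
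\begin{equation}\label{dual}
\E\ll UV\big(|\nu(f)|+\|W\|U^{-c}\big).
\end{equation}

Let $1\le Z\le V/U$. By (\ref{decay}) and Lemma \ref{nu}, the box $|s|\le Z$, $|n|\le ZU/V$ contributes $O(\|W\|Z^C(U/V+U^{-1})^c)$ to $\nu(f)$, and its complement contributes $O(\|W\|Z^{-5})$. Choosing $Z$ suitably, we obtain under (\ref{arange}) that
\begin{equation}\label{unbal}
\E\ll\|W\|\,UV\big((U/V)^c+U^{-c}\big).
\end{equation}
It remains to treat the case where $U$ and $V$ have nearly the same size.

\subsection{A lower bound}
The group $\SO(Q)^\circ$ contains $\mathsf a_T=\operatorname{diag}(T^{-1},1,1,T)$ and the maps
\[\mathsf u_{\varphi,s}\,y=(y_1,\ y_2-\varphi y_1,\ y_3-sy_1,\ y_4-sy_2-\varphi y_3+\varphi sy_1).\]
Let $\Gamma\subset\SL_4(\bZ)$ be the principal congruence subgroup of level $3$, and give $\mathcal X=\SL_4(\bR)/\Gamma$ its invariant probability measure. The following is \cite[Theorem 1.1 and Remark 1.2]{Lin}, after a signed permutation of the coordinates. We have used that the injectivity radius at $g\Gamma$ is $\gg\|g\|^{-C}$.

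\begin{theorem}[Lin]\label{lin}
There are constants $C_1,c_1>0$ and a Sobolev norm $\mathcal S$ such that, for $g\in\SL_4(\bR)$, $R\ge(2+\|g\|)^{C_1}$ and $T\ge R^{C_1}$, at least one of the following holds.
\begin{enumerate}
\item For all $\phi\in C_c^\infty(\mathcal X)$,
\[\Big|\int_0^1\!\!\int_0^1\phi(\mathsf a_T\mathsf u_{\varphi,s}g\Gamma)\,d\varphi\,ds-\int_{\mathcal X}\phi\Big|\le\mathcal S(\phi)R^{-c_1}.\]
\item The point $g\Gamma$ is within $T^{-c_1}$ of a periodic $\SO(Q)^\circ$-orbit of volume at most $R$.
\end{enumerate}
\end{theorem}

The discriminant of a periodic orbit is bounded by a power of its volume \cite[\S17]{EMV}. So in case (2) there is a $g'$ within $O(RT^{-c_1})$ of $g$ for which the Lie algebra of $\SO(Q\circ g')$ is a rational subspace of height $O(R^C)$. This algebra determines $Q\circ g'$ up to a scalar by linear equations. Hence in case (2) the form $Q\circ g$ is within $O(R^CT^{-c_1})$ of a multiple of an integral form with coefficients $O(R^C)$.

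We pass from equidistribution to counting as in the work on the Oppenheim conjecture \cite{DM,EMM}.

\begin{lemma}\label{lower}
Let $Z\geq1$. Let $f\ge0$ be smooth and supported where $r\asymp1$ and $|s|,|n|\le Z$. If $f$ and its derivatives up to a suitable absolute order are at most $Z$ in size, then
\[\nu(f)\ge\lambda(f)-O(Z^CU^{-c}).\]
\end{lemma}

\begin{proof}
Take $L=U^{1/10}$. Let $R,K,K_1$ be the integer parts of three fixed positive powers of $U$, each exponent being sufficiently small in terms of the earlier ones. We may assume that $Z\le K_1$. Multiplying by a cutoff, we may also assume that $f$ vanishes for $|s|\le1/K_1$. This lowers $\lambda(f)$ by $O(Z^C/K_1)$, and leaves derivatives of size $O(K_1^C)$.

Call $\theta_0$ good if it is neither $K$-cuspidal nor $(R^C,L^{-c_1/3})$-exceptional. The other angles have measure $O(K^{-2})$ by Lemma \ref{avoid}. Fix a good $\theta_0$, take $g$ from (\ref{basis}), and write $g=\tau g_0$ with $\det g_0=1$ and $\tau\asymp1$. Our two residue classes correspond to a class $m_0+3\bZ^4$. Fix a smooth $\psi_0\ge0$ supported in $[-1,1]$ with integral $1$, and put
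\[F_{s_0}(y)=\psi_0\Big(\frac{y_2}{y_1}\Big)\psi_0\Big(\frac{y_3}{y_1}\Big)f\Big(y_1,s_0,\frac{qQ(y)}{y_1^2}\Big),\qquad\widetilde F_{s_0}(h\Gamma)=\sum_{m\equiv m_0\,(3)}F_{s_0}(\tau hm).\]
Siegel's mean value formula for residue classes \cite[\S7]{MS} gives $\int_{\mathcal X}\widetilde F_{s_0}=(3\tau)^{-4}\int F_{s_0}$. Since $\tau^4=|\Lambda_1||\Lambda'|/|pq|$, the integral of this over $s_0$ is $\lambda(f)/2\pi$.

Multiply $\widetilde F_{s_0}$ by a smooth cutoff which removes the lattices having a nonzero vector of length $\ll1/K_1$. These lattices have measure $O(K_1^{-4})$, and $\|\widetilde F_{s_0}\|_2\ll Z^C$ by Rogers' second moment formula \cite{Rog}. We obtain a compactly supported minorant $\phi_{s_0}$ whose mean is smaller by $O(Z^C/K_1^2)$. Both $\mathcal S(\phi_{s_0})$ and $\partial\phi_{s_0}/\partial s_0$ are $O(K_1^C)$.

Cover $[0,1]\times[-Z,Z]$ by a grid of squares of side $1/K$. For a square with corner $(\varphi_1,s_1)$ we have
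\[\mathsf a_L\mathsf u_{\varphi_1+\varphi/K,\,s_1+s/K}\,g_0=\mathsf a_{L/K}\mathsf u_{\varphi,s}\,g_*,\qquad g_*=\mathsf a_K\mathsf u_{\varphi_1,s_1}g_0.\]
Here $\|g_*\|\ll K^3$ and $Q\circ g_*=Q\circ g_0$. By (\ref{obs}), case (2) of Theorem \ref{lin} cannot hold for $g_*$ and $T=L/K$. We apply case (1) to $\phi_{s_1}$ on each square, and add. This gives
\begin{equation}\label{unfold}
\int_0^1\!\!\int_\bR\sum_{u\equiv u_0,\ \xi\equiv\xi_0}F_{s_0}(\mathsf a_L\mathsf u_{\varphi_0,s_0}y)\,ds_0\,d\varphi_0\ge\frac{\lambda(f)}{2\pi}-O(Z^CU^{-c}).
\end{equation}
The summand equals
\[\psi_0\big(L(y_2/y_1-\varphi_0)\big)\,\psi_0\big(L(y_3/y_1-s_0)\big)\,f\big(y_1/L,\ s_0,\ qL^2Q(y)/y_1^2\big).\]
If it is nonzero, then $u$ has content $O(KL)$ and so is ordinary, while $s\ne0$ and so $\xi\ne0$. By (\ref{local}), for fixed $(u,\xi)$ the integral of the summand over $s_0$, $\varphi_0$ and the $\theta_0$ near $\theta$ is $\ell L^{-2}(f(r,s,n)+O(K_1^C/L))$. Now integrate (\ref{unfold}) over the good $\theta_0$, note that $\ell L^{-2}=U^{-2}$, and sum the errors by Lemma \ref{nu}.
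\end{proof}

\subsection{Proof of Proposition \ref{key}}
Lemma \ref{lower} says that $\nu-\lambda$ is essentially a positive measure. We show that its mass is small by testing it against one very wide function. Poisson summation turns this test into a sum in which $v$ is much shorter than $u$, and there (\ref{unbal}) applies.

Fix a smooth $\psi\ge0$ of compact support in $(0,\infty)$ which equals $1$ on the range of $r$ allowed by $W$. Fix an even Schwartz function $\Phi\ge0$ with $\Phi\ge1$ on $[-1,1]$ and $\widehat\Phi$ of compact support.

\begin{lemma}\label{major}
Suppose that $a=0$ or $U^{-1/4}\le|a|\le U^{1/4}$. There are constants $C_2,c_2>0$ such that, for large $K\le U^{c_2}$ and $K'=K^{C_2}$, the function $f_0=\psi(r)\Phi(s/K)\Phi(n/K')$ satisfies
\[\nu(f_0)=\lambda(f_0)+O(1/K).\]
\end{lemma}

\begin{proof}
Let $\nu_0$ be the contribution that the omitted terms $\xi=0$ would make to $\nu(f_0)$. It is $O(1/K)$ unless $a=0$ and $\xi_0\in3\Lambda'$. Poisson summation in $\xi$ gives
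\[\nu(f_0)+\nu_0=\frac{KK'|\Lambda_2|}{U^2}\sum_{\substack{u\equiv u_0\\ \text{ordinary}}}\psi(r)r^2\sum_{v\in\Lambda_2}\widehat\Phi\Big(\frac{K'rv_1}U\Big)\widehat\Phi(KrUv_2)\,e\big(a|u|v_1-\langle v,\xi_0\rangle\big).\]
The terms $v=0$ give $\lambda(f_0)+O(KK'U^{-1/2})$. Put $V_0=U/(K^2K')$, which exceeds $U^{3/4}$ if $c_2$ is small. By Lemma \ref{pairs}(2), the terms with $0<|v|\ll V_0$ contribute $O(1/K)$.

Split the other terms smoothly into dyadic ranges $|v|\asymp V'$ with $V_0\le V'\ll U/K'$, and according to the sign of $v_1$. As before, we may restrict to ordinary $v$ and replace $v_1,v_2$ by their approximations in terms of $|v|$ and $\angle(u,\pm v)$. Each piece is then a sum of the type in Proposition \ref{key}, with frequency $\pm a$ and a weight of norm $O(K^C)$, where $C$ does not depend on $C_2$. Since $V'\ge U^{3/4}$, we may apply (\ref{unbal}) with the roles of $u$ and $v$ exchanged. The errors add up to $O(K^C(K'^{-c}+U^{-c}))$, which is $O(1/K)$ for suitable $C_2,c_2$.

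Main terms occur only if $a=0$ and $\xi_0\in3\Lambda'$. They are obtained by replacing both sums by integrals, and restoring the range $|v|\ll V_0$ in these integrals costs $O(1/K)$. By Fourier inversion, the integral over all $v$ is exactly the term $\xi=0$. So the main terms add up to $\nu_0+O(1/K)$.
\end{proof}

Let $f$ be as in (\ref{dual}), with $\|W\|=1$. Cut off $f$ smoothly to $|s|,|n|\le K$, and cut off $f_0$ smoothly to $|s|,|n|\le K'^2$. By Lemma \ref{nu} this changes their integrals against $\nu$ and $\lambda$ by $O(1/K)$. We now have $|f|\ll f_0$. For a large constant $B$, apply Lemma \ref{lower} to the four non-negative functions $Bf_0\pm\re f$ and $Bf_0\pm\im f$. Together with Lemma \ref{major} and (\ref{decay}), this gives
\[\nu(f)\ll K^{-1}+(KV/U)^CU^{-c}.\]
Let $K$ be a small power of $U$. If $V/U\le K$, the proposition follows from (\ref{dual}). Otherwise it follows from (\ref{unbal}).\qed

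\section{Counting abelian cubics of bounded box height}\label{box}

We first describe the plan. Let $\eta$ be a sufficiently small absolute constant, let $Z\le X^\eta$ be large, and put $D=Z^\eta$. An error is \emph{negligible} if it is $O(X^{1+\ep}D^{-c})$ for every $\ep>0$. We divide the points into three ranges:
\[\text{(I) }\ \mathfrak f_\gamma\le Z^2;\qquad\text{(II) }\ \mathfrak f_\gamma>Z^2,\ |w|>Z;\qquad\text{(III) }\ |w|\le Z.\]
In (I) we count in one field at a time, and in (II) we use Proposition \ref{key}. In both cases the answer is a volume. In (III) the pencils add a term $X(k_1\log X+k_0)$ to the volume. At the end we let $Z$ grow.

\subsection{Preliminary reductions}
By Proposition \ref{param}, $18\N_{C_3}^{(3)}(X)$ is the number of points with $H\le X$, $\gamma\ne1$ and $|\gamma|^2$ squarefree. None of these is degenerate. If $H\le X$ then some $x_j$ is $O(X^{1/3})$, so each $\rho$ allows $O(X^{1/3})$ values of $t$. The points with $|\rho|\le X^{1/3}/D$ are therefore negligible, and so is the corresponding part of the integral in Lemma \ref{volume}. We work in
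\[\R=\{x:H(x)\le X,\ |\rho|>X^{1/3}/D\},\]
where the three ranges are disjoint.

\begin{lemma}\label{tail}
Consider the non-degenerate points in $\R$ for which $w$ has content at least $D$, or $\gamma$ has a divisor $d$ of squarefull norm with $|d|\ge D$. Their number is negligible.
\end{lemma}

\begin{proof}
Fix dyadic sizes $A_1\ge A_2\ge A_3$ for the numbers $1+|x_j|$, in some order, and let $|\rho|\asymp A$ and $B=\min(A,A_2)$. Each $\rho$ allows $O(A_3)=O(X/(AB))$ values of $t$, and
\[0<|\sin\arg(\gamma w^3)|\ll B/A.\]
So it suffices to show that there are $O(X^\ep ABD^{-c})$ pairs $(\gamma,w)$.

Write $\gamma=du$ and $w=kv$, with $u,v$ primitive, $k$ a positive integer, $d$ of squarefull norm, and $k|d|\ge D$. Let $|u|\asymp U$, $|v|\asymp V$ and $k|d|\asymp E$, so that $EUV\asymp A$. There are $O(E^{1+\ep})$ pairs $(d,k)$. Lemma \ref{pairs}(1), with $\Delta\asymp B/E$, bounds the number of $(\gamma,w)$ by
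\[AE^\ep\big(BE^{-c}+(UV)^{-c}\big).\]
This suffices unless $B,UV\le A^{1/100}$.

In that case let $k'$ be the content of $d$. Non-degeneracy gives $k'\ll|\im(\gamma v^3)|\ll BV^2/k$. Since $d$ has squarefull norm, we can write $d=d_1d_2^2d_3^3$ with $d_1\mid k'^2$ and $d_2$ primitive. There are $O((BV^2)^{1+\ep})$ choices for $(k,k',d_1)$, $O(A^{2/3})$ for $d_3$, and $O(U^2V^2)$ for $(u,v)$. Then $d_2$ lies in $O(1)$ sectors of area $O(B)$, so (\ref{convex}) leaves $O(B)$ choices for it. The total is $O(A^{3/4})$.
\end{proof}

In (II) and (III) we insert (\ref{sieve}), keeping only non-degenerate points. By Lemma \ref{tail} and the divisor bound we may restrict to $|d|\le D$. We group the points into \emph{families}. In (I) we fix $\gamma$. In (II) we fix a divisor $d$ of $\gamma$ and the class of $\gamma$ modulo $3$, and in (III) we also fix $w$. The families in (II) and (III) carry the weight $b(d)$.

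Each family has an \emph{expected density} with respect to $dx$, obtained by replacing the sums over its free variables by integrals. For a family in (I) it is $3/\mathfrak f_\gamma$. For a family in (III) it is $\kappa^2/(27|d|^2|w|^2)$, because $\gamma$ has density $2/(9\sqrt3|d|^2)$ in $\bC$ and $\rho\mapsto\gamma$ has Jacobian $3\kappa^2/|w|^2$. For (II) we integrate this over $Z<|w|<I^{1/2}/Z$. Now $\kappa^2$ sums to $11$ over the three classes, and $\frac{11}{27}\sum_db(d)|d|^{-2}=\frac{3\sqrt3}{2\pi}\alpha$. Up to $O(D^{-c}\log X)$, the total weighted density is therefore
\[3\sum_{\mathfrak f_\gamma\le Z^2}\frac1{\mathfrak f_\gamma}+3\alpha\log\frac I{Z^4}+3\alpha\cdot\frac{\sqrt3}{2\pi}\sum_{0<|w|\le Z}\frac1{|w|^2},\]
where $\gamma$ is as in Proposition \ref{param}. The left side of (\ref{ab}) is the product of $\sum\mathfrak f_\gamma^{-s}$ and $\frac{\sqrt3}{2\pi}\sum|w|^{-2s}$. By (\ref{sieve}) and lattice point counting in a disc, the coefficient sums of both series are linear up to a power saving. Partial summation shows that the total density is
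\begin{equation}\label{density}
3(\alpha\log I+\beta)+O(D^{-c}\log X).
\end{equation}
With $|b(d)|$ in place of $b(d)$, the total density is $O(\log X)$.

Next we smooth. A \emph{test function} is a smooth $F\ge0$ on $\bR^3$, supported where
\[1+|x_j|\asymp A_j,\qquad|\rho|\gg\max(A_1,A_2,A_3,X^{1/3})/D,\]
for some $A_j\geq1$ with $A_1A_2A_3\ll X$, and satisfying $\partial^{\mathbf k}F\ll_{\mathbf k}\prod_j(D^2/A_j)^{k_j}$. The boundary of $\R$ lies in an algebraic surface of bounded degree. If a dyadic box is rescaled to a unit cube, the $D^{-2}$-neighbourhood of that surface has volume $O(D^{-2})$ in the cube. Hence $\mathbf 1_\R$ lies between two sums of $O((\log X)^3)$ test functions whose integrals differ negligibly. The same is true for $\R\cap\{|\rho|\le X^{13/20}\}$.

Given a test function, we may assume by cyclic symmetry that $A_3$ is the smallest $A_j$. Put $A=\max(A_1,A_2)$ and $B=\min(A_1,A_2)$. For fixed $(\gamma,w,\rho)$, Poisson summation in $t$ gives
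\begin{equation}\label{tsum}
\sum_tF(x)=\sum_{h\in\bZ}F_h(\rho)\,e\big(2h\re(\omega^2\rho-w/\kappa)\big),
\end{equation}
where $F_h(\rho)=\int Fe(-hx_3)\,dx_3$, integrated with $\rho$ fixed. For every $k$ we have $F_h\ll_k A_3(1+|h|A_3/D^2)^{-k}$. If $F_h$ is regarded as a function of $x_1-x_3$ and $x_2-x_3$, each derivative in $x_j-x_3$ multiplies this bound by $D^2/A_j$. We also note that $6\re(\omega^2\rho)=2x_3-x_1-x_2$. So on the support of $F$,
\begin{equation}\label{flat}
|\re(\omega^2\rho)|\le c|\rho|\quad\text{implies}\quad A\asymp B.
\end{equation}

\subsection{Small conductors}\label{smallf}
A family in (I) consists of three copies of a ring of integers, away from the line $\rho=0$. The dual lattice is the inverse different, and its nonzero elements satisfy $|y_1y_2y_3|\ge\mathfrak f_\gamma^{-2}\ge Z^{-4}$. Since $A_1A_2A_3\gg X^{1/3}/D$, the rescaled vectors $(A_jy_j/D^2)_j$ form a lattice with minimum $\gg X^{1/10}$. By Poisson summation, the sum of a test function over the family is $(3/\mathfrak f_\gamma)\int F+O(1)$. So (I) makes its expected contribution, with negligible error.

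\subsection{The middle range}
Fix a family in (II). By Lemma \ref{tail} we may assume that $\gamma/d$ and $w$ are ordinary. We may then restore the degenerate points. Indeed, Lemma \ref{pairs}(1) with $\Delta\to0$, summed over the contents, shows that $O(A^{1-c})$ degenerate ordinary pairs have $|\rho|\ll A$. We also replace the conditions $\mathfrak f_\gamma>Z^2$ and $|w|>Z$ by smooth majorants and minorants at relative scale $1/D$.

In (\ref{tsum}), split the sum smoothly into dyadic ranges $|\gamma/d|\asymp U$ and $|w|\asymp V$. Then $UV\ll A$ and $\min(U,V)\gg Z/D$. Split it further according to $\arg\rho$, using arcs of length $1/(3UV)$. Since $\im\rho^3\ll B|\rho|^2$, we need $O(B)$ arcs. On the arc with centre $\vartheta$ put $u=\gamma e^{-3i\vartheta}/|d|$ and $v=w$. Then $u$ lies in a class modulo $3$ in a rotation of $\OO$, and $\arg(uv^3)=3(\arg\rho-\vartheta)$. By Lemma \ref{pairs}(2) the arc contains $O(A)$ ordinary pairs.

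This last bound shows that the terms with $|h|>D^3$ are negligible. By (\ref{flat}), only $O(BZ^{-1/5})$ of the arcs have $|\re(\omega^2e^{i\vartheta})|<Z^{-1/5}$, so the terms with $h\ne0$ on these arcs are negligible too. In the remaining terms put
\[a=2h|d|\re(\omega^2e^{i\vartheta})/\kappa.\]
Either $h=a=0$, or $a$ lies in the nonzero range allowed by Proposition \ref{key}. The difference $2h\re(\omega^2\rho)-a|u||v|$ is a smooth function of $|u|/U$, $|v|/V$ and $UV\arg(uv^3)$, with derivatives $O(|hd|)$. We absorb it, together with $F_h$ and the cutoffs, into a weight $W$ with $\|W\|\ll A_3D^C$. The factor $e(-2h\re w/\kappa)$ and the class of $u$ go into $\chi$.

Proposition \ref{key} now gives an error $O(AA_3D^CZ^{-c})$ for each arc. Since $ABA_3\ll X$, the total error over all families is $O(X^{1+\ep}D^CZ^{-c})$, which is negligible if $\eta$ is small. The main terms come from $h=0$, and they add up to the expected contribution of (II).

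\subsection{Small $w$, away from the cusps}
Fix a family in (III), and consider $\R\cap\{|\rho|\le X^{13/20}\}$. Its test functions have $A\ll X^{13/20}$. In (\ref{tsum}) we sum over $\gamma$ in a coset of $3d\OO$, along $O(A)$ parallel lattice lines. On each line, $F_h$ has total variation $O(D^CA_3(1+|h|A_3)^{-3})$. So the term $h=0$ gives the expected contribution with error $O(D^CAA_3)$. The same bound covers the degenerate points, and $AA_3\ll(AX)^{1/2}\ll X^{33/40}$.

Let $h\ne0$. By (\ref{flat}), $O(X^{-1/100}AB)$ values of $\gamma$ have $|\re(\omega^2\rho)|\le X^{-1/100}|\rho|$, and we bound these terms trivially. Divide the other $\gamma$ into $O(1)$ sectors, and in each sector use a lattice direction transverse to the radii. Up to an additive constant, the phase is
\[\frac{2h|w|}\kappa|\gamma|\cos\big(\tfrac13\arg\gamma+\vartheta_0\big)\]
for some constant $\vartheta_0$. In polar coordinates $(\varrho,\vartheta)$, the Hessian of $\varrho\cos(\vartheta/3+\vartheta_0)$ annihilates the radial direction and has tangential eigenvalue $\frac8{9\varrho}\cos(\vartheta/3+\vartheta_0)$. So along our lines the second derivative of the phase lies between $X^{-1/100}Z^{-C}/A$ and $|h|Z^C/A$ in absolute value. By van der Corput's second derivative test, the exponential sum over any segment is $O(|h|Z^CX^{1/200}A^{1/2})$. After partial summation, the terms $h\ne0$ contribute
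\[\ll Z^C\big(X^{99/100}+X^{1/200}A^{3/2}\big)\ll Z^CX^{99/100}.\]
There are $O(Z^C)$ families, so this part of (III) makes its expected contribution with negligible error.

\subsection{Small $w$, in the cusps}\label{cusp}
If $x\in\R$ and $|\rho|>X^{13/20}$, then one coordinate has size $|\rho|$ and the other two are $O(X^{7/20})$. Using $\rho\mapsto\omega\rho$ and $(w,\rho,t)\mapsto(-w,-\rho,-t)$, we may assume that the large coordinate is $x_1$ and that it is positive.

\begin{lemma}\label{pencil}
For each family in \textup{(III)}, the number of non-degenerate points in this part of $\R$ exceeds its expected value by $X(k_1\log X+k_0)+O(Z^CX^{1-c})$. The real numbers $k_0,k_1$ depend only on the family.
\end{lemma}

\begin{proof}
Put $z=\gamma w^2/(\kappa\bar w)$, so that $\rho^3=z^2\bar z$, and let
\[z_1=3\re z,\qquad z_2=\frac2{\sqrt3}\im z,\qquad z_3=t-\re z+\frac{z_2}2.\]
These are independent linear functions of $(\gamma,t)$, with rational coefficients of height $O(Z^C)$ in the basis $1,\omega$. So $(z_1,z_2,z_3)$ runs over $O(Z^C)$ translates of $m\bZ^3$, for some positive integer $m\ll Z^C$. It suffices to treat one translate, for which the expected value is $m^{-3}$ times the volume in these coordinates. The degenerate points are those with $z_2=0$.

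The binomial series gives $\rho=\re z+iz_2/(2\sqrt3)+z_2^2/z_1+O(|z_2|^3/z_1^2)$. Hence
\[x_1=z_1+O(X^{7/20}),\qquad x_3=z_3-\frac{z_2^2}{z_1}+O(X^{-1/4}),\qquad x_2=x_3-z_2+O(X^{-1/4}).\]
If $z_1\gg X^{3/4}$, then the term $z_2^2/z_1$ is itself $O(X^{-1/4})$. Moreover $H=(x_1+O(1))H_2(x_2,x_3)$, where $H_2=\max(1,|x_2+x_3|,|x_2x_3|)$, and $\log H_2$ is Lipschitz. Put
\[\mathcal I(z_2,Y)=\{y\in\bR:H_2(y-z_2,y)\le Y\}.\]
It follows that our region lies between two regions of the form
\begin{equation}\label{model}
z_1=X'/Y,\qquad1\le Y\le Y_0,\qquad z_3-\tau(z_2/Y)^2\in\mathcal I(z_2,Y).
\end{equation}
Here $X'/X$ and $3Y_0/X^{7/20}$ are $1+O(X^{-1/4})$, while $\tau=0$ for $Y\le X'^{1/4}$ and $\tau=Y^3/X'$ otherwise. Note that $\tau\ll Y^{1/7}$. The volumes of the two regions differ by $O(X^{3/4+\ep})$.

Only $O(X^{7/10})$ pairs $(z_2,z_3)$ occur in (\ref{model}), and for each of them $z_1$ ranges over $O(1)$ intervals. Replacing the sum over $z_1$ by an integral, we find that the count minus the expected value is
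\begin{equation}\label{disc}
\frac{X'}m\int_1^{Y_0}E(Y,\tau)\frac{dY}{Y^2}+O(X^{7/10}).
\end{equation}
Here $E(Y,\tau)$ is the number of pairs $(z_2,z_3)$ with $z_2\ne0$ satisfying the last condition in (\ref{model}), minus $m^{-2}\int|\mathcal I(z_2,Y)|\,dz_2$.

We now evaluate $E(Y,\tau)$ for large $Y$. The length $|\mathcal I(z_2,Y)|$ is $O(Y^{1/2})$, is piecewise monotone in $z_2$ with $O(1)$ pieces, and $\mathcal I$ is empty for $|z_2|>Y+2$. So up to $O(Y^{1/2})$, $E$ is the sum over $z_2$ of the number of admissible $z_3$ minus $|\mathcal I|/m$. Each summand is $O(1)$. At a cost $O(Y^{4/5})$ we may therefore assume that $Y^{4/5}\le|z_2|\le Y-3$.

Write $|z_2|=\sigma Y$. In this range $\mathcal I=\{y:|y(y-z_2)|\le Y\}$. It consists of two intervals, whose endpoints are $\pm1/\sigma$ and $z_2\pm1/\sigma$ up to $O(Y^{-2/5})$. With $B_1(y)=\{y\}-\frac12$, the summand is thus a signed sum of four terms
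\[B_1\Big(\frac{\tau\sigma^2\pm1/\sigma+\upsilon+O(Y^{-2/5})}m\Big),\]
where the constants $\upsilon$ depend only on the translate. Since $B_1(y)-y$ is non-increasing, we obtain upper and lower bounds, accurate to $O(Y^{-2/5})$, on replacing the inner error by a constant $\pm CY^{-2/5}$. The resulting functions of $\sigma$ have total variation $O(Y^{1/5})$. So for each sign of $z_2$, and up to $O(Y^{4/5})$, their sums over $z_2$ are $Y/m$ times integrals of the form
\[\Psi(\tau,\upsilon)=\int_0^1B_1\Big(\frac{\tau\sigma^2\pm1/\sigma+\upsilon}m\Big)d\sigma.\]

For $k\ne0$ we have
\[\int_0^1e\big(k(\tau\sigma^2\pm1/\sigma)/m\big)\,d\sigma\ll\big(|k|(1+\tau)/m\big)^{-1/3}.\]
This follows from van der Corput's lemma, using the third derivative for $\sigma\le2\tau^{-1/3}$ and the second derivative elsewhere. The Fourier series of $B_1$ now shows that $\Psi\ll m(1+\tau)^{-1/3}$. It also shows that $\Psi$ is H\"older continuous of exponent $1/4$ in $(\tau,\upsilon)$, with constant $O(m)$. Consequently
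\[E(Y,\tau)=Y\Theta(\tau)+O(Y^{9/10})\]
for a function $\Theta$ which depends only on the translate and satisfies
\[\Theta(\tau)\ll(1+\tau)^{-1/3},\qquad\Theta(\tau)-\Theta(0)\ll\tau^{1/4}.\]

The range $Y\le X'^{1/4}$ therefore contributes $\frac14\Theta(0)\log X'+\text{const}+O(X^{-c})$ to the integral in (\ref{disc}). Since $Y_0^3/X'\asymp X^{1/20}$, the other range contributes
\[\frac13\int_{X'^{-1/4}}^{Y_0^3/X'}\Theta(\tau)\frac{d\tau}\tau+O(X^{-c})=\frac1{12}\Theta(0)\log X'+\text{const}+O(X^{-c}).\]
Both constants are bounded and depend only on the translate. Replacing $X'$ by $X$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{mt}}
We add the contributions of all the families, using (\ref{density}) and Lemmas \ref{volume} and \ref{pencil}. We find a constant $\delta_0>0$ and numbers $k_0(Z),k_1(Z)$, independent of $X$, such that
\begin{equation}\label{final}
\frac{\N_{C_3}^{(3)}(X)}X-\frac16P_0(\log X)=k_1(Z)\log X+k_0(Z)+O(X^\ep Z^{-\delta_0})
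\end{equation}
for all large $Z$ and all $X\ge Z^{1/\eta}$. Take $\ep=\eta\delta_0/4$ and $X_j=2^{(j+1)/\eta}$. Comparing (\ref{final}) for $Z=2^j$ and $Z=2^{j+1}$, first at $X=X_j$ and then at $X=X_j^2$, we obtain
\[k_i(2^{j+1})-k_i(2^j)\ll2^{-j\delta_0/2}\qquad(i=0,1).\]
So $k_i(2^j)$ converges, and is within $O(2^{-j\delta_0/2})$ of its limit. Finally, take $Z$ in (\ref{final}) to be the largest power of $2$ not exceeding $X^\eta$. This gives the asymptotic formula. Its two leading coefficients are those of $P_0/6$, namely $22\alpha/27$ and $(32\alpha+6\beta)/9$.\qed

\section{Counting abelian cubics of bounded Mahler measure}\label{mah}

\subsection{Proof of Theorem \ref{mahler}}
The proof of Lemma \ref{volume} applies to $\Mah$ and gives the same two leading coefficients. In Section \ref{box}, outside Lemma \ref{pencil}, we used only that $H$ is semialgebraic, symmetric, even, and comparable to $\Mah$.

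In Lemma \ref{pencil} we take $H_2=\max(1,|x_2|)\max(1,|x_3|)$, so that $\Mah=x_1H_2$. The set $\mathcal I(z_2,Y)$ again has length $O(Y^{1/2})$ and is empty for $|z_2|>Y+2$. For large $Y$ and $Y^{4/5}\le|z_2|\le Y-3$ it again equals $\{y:|y(y-z_2)|\le Y\}$. The rest of the proof is unchanged.\qed

\end{document}
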